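\documentclass{article}
\usepackage{amsmath, amssymb, mathrsfs, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\O}{\Omega}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\title{Media of any smooth shape that are non-scattering at every real transmission eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Take a smooth bounded domain with connected boundary, and a smooth refractive index which jumps at the boundary. We show that an arbitrarily small change of the index, made in an arbitrarily thin boundary layer, gives a medium for which every positive transmission eigenvalue is a non-scattering wave number of a Herglotz wave. A generic index, by contrast, has no non-scattering wave numbers. The proof combines algebraic solvability in the sense of Gromov with the Nash--Moser theorem.

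\section{Introduction}
This paper is about the question of when the solutions of the interior transmission problem
\begin{equation}\label{ITP}
\begin{aligned}
(\Delta + k^2 n) w &= 0 \quad \text{in } \O,\\
(\Delta + k^2) v &= 0 \quad \text{in } \O,\\
w - v &\in H^2_0(\O)
\end{aligned}
\end{equation}
come from incident waves that the medium does not scatter. Throughout, $\O\subset\R^d$, $d\ge2$, is a bounded domain with connected $C^\infty$ boundary. We write $C^\infty=C^\infty(\overline\O;\R)$ and
\[
\mathscr N=\{n\in C^\infty \mid n>0 \text{ in } \overline\O,\ n\neq1 \text{ everywhere on }\partial\O\}.
\]
Outside $\overline\O$ the index equals $1$.

A number $k>0$ is a \emph{transmission eigenvalue} if \eqref{ITP} has a nonzero solution $(v,w)\in L^2(\O)^2$. It is a \emph{non-scattering wave number} if moreover $v$ can be taken to be a Herglotz wave
\begin{equation}\label{herglotz}
v(x)=\int_{\mathbb S^{d-1}}e^{ikx\cdot\theta}g(\theta)\,d\theta,\qquad g\in L^2(\mathbb S^{d-1}).
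\end{equation}
The incident wave $v$ then produces no scattered field outside $\O$. These are exactly the wave numbers at which the far field operator has a kernel, and \eqref{ITP} was introduced by Kirsch \cite{Kirsch} and by Colton and Monk \cite{CM} in order to study them.

Transmission eigenvalues are plentiful. For contrasts of one sign, P\"aiv\"arinta and Sylvester \cite{PS} found real ones, Cakoni, Gintides and Haddar \cite{CGH} found infinitely many, and Bl{\aa}sten and P\"aiv\"arinta \cite{BP} showed that the generalized eigenstates of all real and complex eigenvalues are complete; see also Robbiano \cite{Rob}. Whether these eigenvalues produce non-scattering is singled out as a central question in the survey of Cakoni and Vogelius \cite{CVsurvey}. For a radial medium all the positive ones do, and the survey lists radial media as the only known non-scattering ones for this equation.

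Most of the work on other media points the opposite way. Corners always scatter \cite{BPS}, and non-scattering forces a Lipschitz boundary to be regular where the incident wave does not vanish \cite{CV,SS}. For a constant index and a fixed density $g$, many non-circular planar domains have only finitely many non-scattering wave numbers \cite{VX,Xiao}; further obstructions are given in \cite{Hov}. At a \emph{single} wave number one can design contrasts that do not scatter a given wave \cite{SS,KLSS}, or that are invisible in finitely many directions \cite{BCN}. Examples with a contrast in the leading coefficient are in \cite{CHLX}.

This might suggest that an infinite sequence of non-scattering wave numbers requires symmetry. We prove that it puts no restriction on a smooth shape, and that the behaviour of radial media is shared by a dense set of indices.

\begin{theorem}\label{main}
Let $n_0\in\mathscr N$ and let $U$ be an open neighbourhood of $\partial\O$ in $\overline\O$. Every $C^\infty$ neighbourhood of $n_0$ contains an index $n\in\mathscr N$, equal to $n_0$ outside $U$, with the following properties.
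\begin{enumerate}
\item Every positive transmission eigenvalue of $n$ is a non-scattering wave number. Its eigenspace is one-dimensional, and $v$ is a Herglotz wave with a $C^\infty$ density.
\item For some $c>0$ and all large $T$ there are at least $cT^d$ distinct non-scattering wave numbers in $(0,T]$.
\end{enumerate}
\end{theorem}

The other extreme is dense as well. This is much easier to prove.

\begin{theorem}\label{generic}
The indices with no non-scattering wave number form a dense $G_\delta$ subset of $\mathscr N$.
\end{theorem}

So the media of Theorem \ref{main} form a meagre set, and they have to be constructed. The difficulty is that one function $n$ must solve an overdetermined problem at each of infinitely many frequencies. We follow Gromov's principle \cite[Sec.~2.3.8]{Gromov} that a generic underdetermined linear differential operator has a right inverse which is again a differential operator. His theorem does not apply here, because the coefficients of our operator are themselves solutions of Helmholtz equations. The substitute proved in Section \ref{algSect} is the main new ingredient.

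\section{Idea of the proof}
From now on $\lambda=k^2$, and we call $\lambda$ the eigenvalue. It is \emph{simple} if the solutions of \eqref{ITP} form a one-dimensional space. Since $n$ and $\lambda$ are real, we work with real solutions. Given $\lambda_1,\dots,\lambda_M$ we put
\[
P_j=\Delta+\lambda_jn .
\]

We treat the eigenvalues one at a time. The component $v$ of an eigenstate can be approximated by a Herglotz wave. We want to change $n$ so that the approximation becomes an exact eigenstate, without spoiling the eigenvalues treated earlier. The linearization of the equations $P_jw_j=0$ is
\begin{equation}\label{lin}
P_ju_j+\lambda_jw_jq=h_j,\qquad j=1,\dots,M,
\end{equation}
where $q$ is the change of $n$ and the $u_j$ must have zero Cauchy data. The adjoint system is
\begin{equation}\label{adj}
P_j\varphi_j=0\quad(j=1,\dots,M),\qquad \sum_j\lambda_jw_j\varphi_j=0 .
\end{equation}
If $n$ satisfies no algebraic differential equation, products of solutions at different frequencies are linearly independent. From this we deduce that $\varphi_j=0$ follows from \eqref{adj} by differentiation and elimination alone, provided that the jet of $(n,w_1,\dots,w_M)$ avoids a set of codimension at least $d$. Transposing the elimination solves \eqref{lin} with a loss of derivatives, and the Nash--Moser theorem solves the nonlinear problem. The exceptional jets only have to be avoided on $\partial\O$, which has dimension $d-1$. We arrange this by a transversality argument among the media that keep the earlier waves non-scattering.

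The rest of this section collects the standard tools.

\subsection{The transmission problem at a fixed wave number}\label{fredSect}
Let $n\in\mathscr N$, $\lambda>0$ and $u=w-v$. For $l\ge2$ consider
\begin{equation}\label{system}
(u,v)\mapsto\big((\Delta+\lambda n)u+\lambda(n-1)v,\ (\Delta+\lambda)v\big)
\end{equation}
from $(H^{l+2}\cap H^2_0)\times H^l$ to $H^l\times H^{l-2}$. This boundary problem is elliptic in the sense of Agmon, Douglis and Nirenberg \cite{ADN}. Indeed, the decaying solutions of the model problem on the half-line are $v=c_0e^{-\abs{\xi'}t}$ and $u=(c_1+c_2t)e^{-\abs{\xi'}t}$ with $2\abs{\xi'}c_2=\lambda(n-1)c_0$, and $u(0)=u'(0)=0$ makes them vanish. Hence \eqref{system} is Fredholm and its kernel is smooth. The kernel contains all solutions of \eqref{ITP}, because near $\partial\O$ the function $u\in H^2_0$ solves the elliptic equation $(\Delta+\lambda)(n-1)^{-1}(\Delta+\lambda n)u=0$.

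It follows that the dimension of the eigenspace is finite and upper semicontinuous in $(n,\lambda)$. Along a convergent sequence on which it equals its value at the limit, the eigenspaces converge. By \cite{Syl}, the eigenvalues have no accumulation point in $(0,\infty)$.

We also use strong unique continuation \cite{Aron}: a solution of $(\Delta+\lambda n)w=0$ in $\O$ whose Taylor series vanishes at one point is zero. Uniqueness for the Cauchy problem shows that both components of a nonzero eigenstate are nonzero.

\subsection{Herglotz waves}
Until the proof of Theorem \ref{generic}, all Herglotz waves are real and have $C^\infty$ densities. The following lemma is well known.

\begin{lemma}\label{runge}
\emph{(a)} Herglotz waves are dense in $\{v\in C^\infty\mid(\Delta+\lambda)v=0\}$.

\emph{(b)} Let $x\in\R^d$ and $N\ge2$. Every polynomial $p$ of degree at most $N$ with $(\Delta+\lambda)p=O(\abs{\,\cdot-x}^{N-1})$ is the $N$-jet at $x$ of a Herglotz wave.
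\end{lemma}
\begin{proof}
Let a compactly supported distribution $T$ annihilate all Herglotz waves. Its Fourier transform vanishes on the sphere $\abs{\xi}^2=\lambda$, and so on the complexified sphere. By the Paley--Wiener theorem $T=(\Delta+\lambda)S$ with $S$ compactly supported. By analyticity, $S$ vanishes on the unbounded component of the complement of $\operatorname{supp}T$.

If $T$ is supported in $\overline\O$, then so is $S$, and $T(v)=S((\Delta+\lambda)v)=0$ for $v$ as in (a). If $T$ is supported at $x$ and has order at most $N$, then $S$ is supported at $x$ and has order at most $N-2$, so $T(p)=0$. Both claims follow by duality.
\end{proof}

\subsection{The Nash--Moser theorem}
We use the terminology of Hamilton \cite{Ham}. Finite products of copies of $C^\infty$ and $\R$ are tame Fr\'echet spaces. Nonlinear differential operators are smooth tame maps, and so are the solution operators of invertible families of elliptic boundary problems \cite[II.2.2, II.3.3]{Ham}. We need the implicit function theorem with quadratic error.

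\begin{theorem}[{\cite[Thm.~III.3.3.1]{Ham}}]\label{NM}
Let $F,G,H$ be tame spaces, $O\subset F\times G$ open, and $A:O\to H$ a smooth tame map with $A(f_0,s_0)=0$. Suppose there are smooth tame maps $V(f,s)h$, linear in $h$, and $Q(f,s)\{h,h'\}$, bilinear in $h,h'$, such that on $O$
\[
D_fA(f,s)V(f,s)h=h+Q(f,s)\{A(f,s),h\},\qquad h\in H.
\]
Then there is a smooth tame map $B$, defined near $s_0$, with $(B(s),s)\in O$ and $A(B(s),s)=0$.
\end{theorem}
By shrinking $O$ we can keep $B(s)$ in any given neighbourhood of $f_0$.

\section{Limit theorem}\label{limitSect}
Fix $U$ as in Theorem \ref{main} and a point $x_0\in U\cap\O$. Let
\[
\mathscr Q=\{q\in C^\infty\mid\operatorname{supp}q\subset U\setminus\{x_0\}\}.
\]
Call $n$ \emph{transcendental} if the numbers $\partial^\alpha n(x_0)$ are algebraically independent over $\Q$. Adding an element of $\mathscr Q$ preserves this property.

\begin{definition}
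A \emph{configuration} of length $M\ge0$ consists of a transcendental $n\in\mathscr N$, distinct positive eigenvalues $\lambda_1,\dots,\lambda_M$ of $n$, and corresponding nonzero eigenstates $(v_j,w_j)$. It is a \emph{Herglotz configuration} if every $v_j$ is a Herglotz wave.

A \emph{deformation} of a configuration is a configuration with the same $\lambda_j$ whose index lies in $n+\mathscr Q$. Its size is measured by the changes of $n,v_j,w_j$ in $C^\infty$. When $v_j$ is required to be a Herglotz wave both before and after, we also count the change of its density $g_j$ in $C^\infty(\mathbb S^{d-1})$.
\end{definition}

Definition \ref{regDef} will single out the \emph{regular} configurations, which include those of length zero. Here we only need the following property, which is proved in Sections \ref{algSect}--\ref{lastSect}.
\begin{enumerate}
\item[(E)] Take a regular Herglotz configuration of length $M$ and another positive eigenvalue $\lambda$ of its index. Then there is a regular Herglotz configuration of length $M+1$ in which $\lambda_{M+1}=\lambda$ is simple, and whose first $M$ members form an arbitrarily small deformation of the given one.
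\end{enumerate}

\begin{theorem}\label{limitThm}
Assume \emph{(E)}, and let $n^0\in\mathscr N$ be transcendental. Every neighbourhood of $n^0$ contains an index $n$, equal to $n^0$ outside $U$, which has property 1 of Theorem \ref{main}.
\end{theorem}
\begin{proof}
Fix a complete metric on $C^\infty$, and write $\Sigma(n)$ for the set of positive eigenvalues of $n$. We construct regular Herglotz configurations of lengths $M=0,1,\dots$ with indices $n^M$, for which $\lambda_1,\dots,\lambda_M$ are simple.

Given the $M$-th one, let $K_M$ be the compact set of $\lambda\in[\frac1{M+1},M+1]$ with $\dist(\lambda,\Sigma(n^M))\ge\frac1{M+1}$. Choose a closed ball $\mathscr B_M\subset\mathscr N$ about $n^M$ of radius at most $2^{-M}$. We take it inside $\mathscr B_{M-1}$, or inside the given neighbourhood if $M=0$. By semicontinuity we can make it so small that for every index in $\mathscr B_M$ no point of $K_M$ is an eigenvalue, and the eigenspaces at $\lambda_1,\dots,\lambda_M$ have dimension at most one.

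If $\Sigma(n^M)=\{\lambda_1,\dots,\lambda_M\}$, take $n=n^M$. Otherwise let $\lambda_{M+1}$ minimize $\lambda+1/\lambda$ among the remaining points of $\Sigma(n^M)$, and apply (E). We make the deformations so small that $n^{M+1}$ is an interior point of $\mathscr B_M$, and that for each $j$ the functions $g_j$ and $w_j$ converge in $C^\infty$ to nonzero limits as $M\to\infty$.

The limit $n=\lim n^M$ lies in every $\mathscr B_M$. So each $\lambda_j$ is a simple eigenvalue of $n$ whose $v_j$ is a Herglotz wave. Since $\Sigma(n)$ is discrete, $\lambda_j+1/\lambda_j\to\infty$.

Let $\lambda>0$ differ from all $\lambda_j$. It has a compact neighbourhood $J\subset(0,\infty)$ containing none of them. By the minimality in the choice of $\lambda_{M+1}$, the set $\Sigma(n^M)$ misses $J$ for large $M$. Hence $\lambda\in K_M$ for large $M$, and $\lambda\notin\Sigma(n)$.
\end{proof}

\section{Algebraic solvability}\label{algSect}
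\subsection*{Products of solutions}

\begin{lemma}\label{products}
Let $\F$ be a field of characteristic zero with commuting derivations $\partial_1,\dots,\partial_d$. Let $n\in\F$ be such that the elements $\partial^\alpha n$ are algebraically independent over $\Q$. Let $\lambda_1,\dots,\lambda_r$ be constants of $\F$, not necessarily distinct, and let $w_j,\varphi_j\in\F$ satisfy
\[
P_jw_j=P_j\varphi_j=0,\qquad\sum_jw_j\varphi_j=0 .
\]
Then $\sum_{j:\,\lambda_j=\lambda}w_j\varphi_j=0$ for every $\lambda$.
\end{lemma}
\begin{proof}
It suffices to prove that $\sum_j\lambda_jw_j\varphi_j=0$. We can then replace $\varphi_j$ by $\lambda_j\varphi_j$ repeatedly and invert a Vandermonde matrix.

The idea is to differentiate the relation with respect to $n$. Let $\mathscr D=\F[\partial_1,\dots,\partial_d]$ be the ring of differential operators over $\F$. It acts on the K\"ahler differentials of $\F$ over $\Q$ by $\partial_i(b\,\mathrm dc)=(\partial_ib)\,\mathrm dc+b\,\mathrm d(\partial_ic)$; see \cite{Johnson}. The $\F$-span of the $\mathrm d\lambda_j$ is a finite-dimensional submodule, and we compute modulo it.

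The differentials $\mathrm d(\partial^\alpha n)$ are linearly independent, and every nonzero left ideal of $\mathscr D$ has infinite dimension. So $D\,\mathrm dn=0$ implies $D=0$, even in the quotient. Applying $\mathrm d$ to the hypotheses gives
\begin{equation}\label{differentials}
P_j\,\mathrm dw_j=-\lambda_jw_j\,\mathrm dn,\quad
P_j\,\mathrm d\varphi_j=-\lambda_j\varphi_j\,\mathrm dn,\quad
\sum_j(\varphi_j\,\mathrm dw_j+w_j\,\mathrm d\varphi_j)=0 .
\end{equation}

The operators of order at most $s$ form a space of dimension $\binom{s+d}{d}$, in which the left multiples of $P_j$ have codimension $O(s^{d-1})$. Hence there are $S\ne0$ and $A_j,B_j$ in $\mathscr D$ with
\[
S\circ\varphi_j=A_jP_j,\qquad S\circ w_j=B_jP_j\qquad\text{for all }j.
\]
Apply $S$ to the last equation of \eqref{differentials} and use the first two. We get $\sum_j\lambda_j(A_j\circ w_j+B_j\circ\varphi_j)\,\mathrm dn=0$, so this operator is zero. Let $S$ have order $s$ and principal symbol $\sigma(\xi)\ne0$. The symbols of order $s-2$ of $A_j$ and $B_j$ are $\varphi_j\sigma/\abs{\xi}^2$ and $w_j\sigma/\abs{\xi}^2$. Therefore $2\sigma\sum_j\lambda_jw_j\varphi_j=0$.
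\end{proof}

If the index $n$ is transcendental, the lemma applies to Taylor series at $x_0$, with $\F$ the fraction field of $\R[[x-x_0]]$. We will also apply it to a universal solution, which we now describe.

\subsection*{The exceptional jets}
Fix distinct positive $\lambda_1,\dots,\lambda_M$ with $M\ge1$. Let $\widetilde R$ be the real polynomial ring in indeterminates $n_\alpha$ and $w_{j,\alpha}$, which stand for $\partial^\alpha n$ and $\partial^\alpha w_j$. It carries the obvious derivations $\partial_i$. Let $\mathfrak J$ be the ideal generated by all $\partial^\beta(P_jw_j)$, and put $R=\widetilde R/\mathfrak J$.

Solving the equations for $\partial_d^2w_j$ shows that $R$ is the polynomial ring in the $n_\alpha$ and the $w_{j,\alpha}$ with $\alpha_d\le1$. Let $R_N$ be generated by those variables with $\abs\alpha\le N$. They are global coordinates on the manifold $J_N$ of $N$-jets of $(n,w_1,\dots,w_M)$ for which the $(N-2)$-jet of every $P_jw_j$ vanishes.

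Let $\mathscr M$ be the left module over $R[\partial_1,\dots,\partial_d]$ with generators $\varphi_1,\dots,\varphi_M$ and relations \eqref{adj}. Consider the ideal
\[
I=\{a\in R\mid a\varphi_1=\dots=a\varphi_M=0\text{ in }\mathscr M\}.
\]
If $a\in I$, there are differential operators $C'_{ij},D'_i$ over $R$ with $a\delta_{ij}=C'_{ij}P_j+D'_i\circ\lambda_jw_j$. Take formal transposes, and lift $a$ and all coefficients to $\widetilde R$. This gives operators $C_{ij},D_i$ over $\widetilde R$ such that
\begin{equation}\label{identity}
P_jC_{ij}+\lambda_jw_jD_i-a\delta_{ij}\quad\text{has all its coefficients in }\mathfrak J .
\end{equation}
Thus \eqref{lin} can be solved by differential operators wherever $a\neq0$.

\begin{proposition}\label{codim}
There are $N\ge2$ and $a\in I\cap R_N$ such that the zero set of $a$ in $J_N$ has codimension at least $d$.
\end{proposition}
\begin{proof}
Put $I_N=I\cap R_N$. We show that the heights of these ideals are unbounded, the unit ideal having infinite height. We may then take for $a$ the sum of the squares of generators of $I_N$ with $N$ large. Heights do not change under complexification, so we use complex coefficients in the rest of the proof.

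\smallskip
Step 1: $I\ne0$. Let $\mathbb K$ be the fraction field of $R$. The derivations extend to the symmetric algebra of the vector space $\mathbb K\otimes_R\mathscr M$, which is an integral domain, and then to its fraction field. Lemma \ref{products} in that field gives $\lambda_jw_j\varphi_j=0$ for each $j$. So every $\varphi_j$ vanishes in $\mathbb K\otimes_R\mathscr M$, which means that $I\neq0$.

\smallskip
Step 2: a prime ideal. Suppose that the heights are bounded. They are nondecreasing, so they equal some $h\ge1$ for all large $N$. Let $\mathscr P_N$ be the finite nonempty set of primes of $R_N$ of height $h$ that contain $I_N$.

If $\mathfrak q\in\mathscr P_{N+1}$, then $\mathfrak q\cap R_N$ has height at least $h$. It generates a prime of the same height in $R_{N+1}$, contained in $\mathfrak q$. So it generates $\mathfrak q$ and belongs to $\mathscr P_N$. The finite sets $\{\mathfrak qR\mid\mathfrak q\in\mathscr P_N\}$ therefore decrease, and they have a common element $\p$. This is a nonzero finitely generated prime containing $I$. Since $\p\cap R_N$ is minimal over $I_N$ for large $N$, each $f\in\p$ has a power in the localization $I_\p$.

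\smallskip
Step 3: we claim that
\begin{equation}\label{eikonal}
\sum_{i=1}^d(\partial_if)^2\in\p\qquad\text{for every }f\in\p .
\end{equation}
Since $I\subset\p$, some $\varphi=\varphi_j$ is nonzero in $\mathscr M_\p$. Let $b\ge1$ be least with $f^b\varphi=0$ there. Differentiating gives $f^b\partial_i\varphi=-bf^{b-1}(\partial_if)\varphi$, and so $f^{b+1}\partial_i\varphi=0$. Differentiating the last equation gives
\[
f^{b+1}\partial_i^2\varphi=-(b+1)f^b(\partial_if)\partial_i\varphi=b(b+1)(\partial_if)^2f^{b-1}\varphi .
\]
Now $f^{b+1}P_j\varphi=0$ shows that $\sum_i(\partial_if)^2$ annihilates $f^{b-1}\varphi\ne0$. So it is not a unit of $R_\p$, which proves \eqref{eikonal}.

\smallskip
Step 4: no nonzero finitely generated prime satisfies \eqref{eikonal}. Given a system of variables for the polynomial ring $R$, call a variable $Y$ \emph{essential} if $\partial/\partial Y$ does not map $\p$ into itself. Only finitely many are essential. If an element of $\p$ is expanded in the inessential variables, all its coefficients lie in $\p$ by Taylor's formula. Hence $\p$ is generated by the set $\p_0$ of its elements that involve only essential variables. In particular essential variables exist, and for each such $Y$ there is $f\in\p_0$ with $f_Y=\partial f/\partial Y\notin\p$.

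\smallskip
Case 1: $d\ge3$. Use the variables $n_\alpha,w_{j,\alpha}$ above. Let $Y$ be an essential variable of the highest order $m$. It is a derivative of $y$, where $y$ is $n$ or one of the $w_j$. Choose $f\in\p_0$ with $f_Y\notin\p$. Then
\[
\sigma(\xi)=\sum_{\abs\alpha=m}f_{y_\alpha}\xi^\alpha
\]
is a nonzero polynomial over the fraction field of $R/\p$.

The variables of order $m+1$ are inessential, so the part of $\sum_i(\partial_if)^2$ which is quadratic in them has its coefficients in $\p$. Evaluate this quadratic form at $y_\beta=\xi^\beta+\eta^\beta$, $\abs\beta=m+1$, with the other variables of order $m+1$ set to zero. If $y=n$, take any $\xi,\eta\in\C^d$. If $y=w_j$, take them on the cone $\xi\cdot\xi=0$; then the same formula holds for the eliminated derivatives of $w_j$, up to terms of lower order. The top order part of $\partial_if$ becomes $\xi_i\sigma(\xi)+\eta_i\sigma(\eta)$, and polarization gives
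\[
(\xi\cdot\eta)\,\sigma(\xi)\,\sigma(\eta)=0\mod\p .
\]
This is impossible for $y=n$. For $y=w_j$, the cone is irreducible because $d\ge3$, and $\xi\cdot\eta$ does not vanish identically on its square. So $\sigma$ is divisible by $\xi\cdot\xi$. This is impossible too, since $\sigma$ has degree at most one in $\xi_d$.

\smallskip
Case 2: $d=2$. Write $\Delta=4\partial\bar\partial$. By \eqref{eikonal}, each $f\in\p$ has $\partial f\in\p$ or $\bar\partial f\in\p$. A group is not the union of two proper subgroups, so we may assume by symmetry that $\bar\partial\p\subset\p$. Use the variables
\[
\partial^r\bar\partial^sn\quad(r,s\ge0),\qquad\bar\partial^sw_j\quad(s\ge0),\qquad\partial^rw_j\quad(r\ge1).
\]
The derivation $\bar\partial$ shifts the variables of the first two kinds, while
\[
\bar\partial(\partial^rw_j)=-\tfrac{\lambda_j}{4}\partial^{r-1}(nw_j)
\]
involves no variable with $s\ge1$.

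Suppose that some variable of the first two kinds is essential. We can then choose such a $Y$ with $\bar\partial Y$ inessential. For every $f\in\p_0$ the coefficient of $\bar\partial Y$ in $\bar\partial f\in\p$ is $f_Y$. So $f_Y\in\p$, a contradiction. Thus every essential variable has the form $Y=\partial^rw_j$ with $r\ge1$. But now $(\partial^{r-1}n)w_j$ is a monomial in the inessential variables, and its coefficient in $\bar\partial f$ is $-\lambda_jf_Y/4$. Again $f_Y\in\p$ for every $f\in\p_0$, a contradiction.
\end{proof}

\begin{definition}\label{regDef}
A configuration is \emph{regular} if $M=0$, or if some $a\in I$, evaluated on the jets of $(n,w_1,\dots,w_M)$, vanishes nowhere on $\partial\O$.
\end{definition}
Small deformations of regular configurations are regular.

\section{Deforming regular configurations}\label{deformSect}
Fix $\rho\in C^\infty$, positive in $\O$ and equal to $\dist(\cdot,\partial\O)$ near the boundary. The smooth functions with zero Cauchy data are those in $\rho^2C^\infty$. For $z=(n,w_1,\dots,w_M)$ put
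\[
\mathscr F(z)=(P_jw_j)_{j=1}^M,\qquad L_z(q,u_1,\dots,u_M)=(P_ju_j+\lambda_jw_jq)_{j=1}^M .
\]
Thus $L_z$ is the derivative of $\mathscr F$ at $z$.

\begin{lemma}\label{sweep}
Let $P=\Delta+\lambda n$, let $r\ge1$, and let $\delta>0$ be small. Every $h\in C^\infty$ can be written as
\[
h=P(\rho^2f)+\rho^rh',\qquad\operatorname{supp}h'\subset\{\dist(\cdot,\partial\O)\le\delta\},
\]
where $f,h'\in C^\infty$ are smooth tame functions of $(n,h)$, linear in $h$.
\end{lemma}
\begin{proof}
The problem $Pu=h$, $(\partial_\nu+i)u|_{\partial\O}=0$ has index zero. It is uniquely solvable, since Green's formula shows that a solution with $h=0$ has zero Cauchy data. Let $\psi\in C_c^\infty(\O)$ equal $1$ at distance at least $\delta$ from $\partial\O$. Then $h-P(\psi\operatorname{Re}u)$ is supported in the stated collar. There $\abs{\nabla\rho}=1$, so for $b\ge0$
\[
P(\rho^{b+2}g)=(b+1)(b+2)\rho^bg+\rho^{b+1}\big((b+2)(2\nabla\rho\cdot\nabla g+g\Delta\rho)+\rho Pg\big).
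\]
Use this for $b=0,\dots,r-1$. Each step raises the power of $\rho$ in the remainder by one and does not enlarge its support.
\end{proof}

In the rest of this section $z$ comes from a regular configuration with $M\ge1$.

\begin{lemma}\label{inverse}
There is $\chi\in\mathscr Q$ with the following property. Put
\[
\iota(f_0,\dots,f_M)=(\chi f_0,\rho^2f_1,\dots,\rho^2f_M).
\]
For $z'$ near $z$ in $(C^\infty)^{M+1}$ there are smooth tame maps $V(z')h$ and $Q(z')\{h,h'\}$, linear and bilinear respectively, such that
\[
L_{z'}\,\iota V(z')h=h+Q(z')\{\mathscr F(z'),h\},\qquad h\in(C^\infty)^M.
\]
In particular $\iota V(z)$ is a continuous right inverse of $L_z$.
\end{lemma}
\begin{proof}
Take $a$ from Definition \ref{regDef}, lifted to $\widetilde R$, and the operators in \eqref{identity}. We evaluate them on $z'$. Choose $\delta$ so small that the closed collar of width $2\delta$ lies in $U\setminus\{x_0\}$, and that $a\ne0$ on it for all $z'$ near $z$. Let $\chi\in\mathscr Q$ equal $1$ on this collar. Let $r$ exceed the orders of all $C_{ij}$ by at least two.

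Write $h_j=P_j(\rho^2f_j)+\rho^rh'_j$ by Lemma \ref{sweep}, and put
\[
e_i=\frac{\rho^rh_i'}{a},\qquad q=\sum_iD_ie_i,\qquad u_j=\rho^2f_j+\sum_iC_{ij}e_i .
\]
Then $q=\chi q$, and $C_{ij}e_i$ is $\rho^2$ times a differential expression in $z'$ and $h'_i$. So $(q,u_1,\dots,u_M)=\iota V(z')h$ with $V$ smooth tame. By \eqref{identity}, the error $P_ju_j+\lambda_jw_jq-h_j$ is a finite sum of terms $c\,\partial^\beta(P_mw_m)\,\partial^\gamma e_i$ with $c\in\widetilde R$, all evaluated on $z'$. These terms define $Q$.
\end{proof}

\begin{proposition}\label{move}
If $v'\in C^\infty$ solves $(\Delta+\lambda_M)v'=0$ and is close enough to $v_M$, there is a deformation in which $v_M$ becomes $v'$ and $v_1,\dots,v_{M-1}$ are unchanged. It can be made arbitrarily small by taking $v'$ close to $v_M$.
\end{proposition}
\begin{proof}
Apply Theorem \ref{NM} and Lemma \ref{inverse} to
\[
A(f,s)=\mathscr F\big(z+\iota f+(0,\dots,0,s)\big),\qquad s\in C^\infty,
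\]
near $(0,0)$, and take $s=v'-v_M$.
\end{proof}

A \emph{variation} is an element $\tau=(q,\dot w_1,\dots,\dot w_M)$ of $\ker L_z$ such that $q\in\mathscr Q$ and $\dot w_j\in\dot v_j+\rho^2C^\infty$ for some Herglotz waves $\dot v_j$ at $\lambda_j$. The wave $\dot v_j$ and its density are determined by $\dot w_j$. We write $q=q(\tau)$, and $\mathscr T$ for the vector space of variations.

\begin{proposition}\label{family}
Let $E\subset\mathscr T$ be a finite-dimensional subspace. There is a smooth map $B$ from a neighbourhood of $0$ in $\R\times E$ to $(C^\infty)^{M+1}$ such that
\[
z(t,\tau)=z+t\tau+t^2\iota B(t,\tau)
\]
satisfies $\mathscr F(z(t,\tau))=0$. These are deformations in which $v_j$ becomes $v_j+t\dot v_j$.
\end{proposition}
\begin{proof}
We have $\mathscr F(z+y)=L_zy+\mathscr G(y)$, where $\mathscr G(q,u)=(\lambda_jqu_j)_j$ is quadratic. Put
\[
A(f,t,\tau)=L_z\iota f+\mathscr G(\tau+t\iota f),\qquad z'=z+t\tau+t^2\iota f .
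\]
Then $A(0,0,0)=0$, $\mathscr F(z')=t^2A$ and $D_fA=L_{z'}\iota$. So Theorem \ref{NM} applies with $V(z')$ and $t^2Q(z')$.
\end{proof}

For $M=0$ we set $\mathscr T=\mathscr Q$, $V=0$ and $B=0$.

\section{Adding an eigenvalue}\label{addSect}
The first lemma does not need regularity.

\begin{lemma}\label{dense}
For every configuration, the elements $L_z(q,u)$ with $q\in\mathscr Q\cap C_c^\infty(\O)$ and $u_j\in\rho^2C^\infty$ are dense in $(C^\infty)^M$.
\end{lemma}
\begin{proof}
Let the distributions $\varphi_1,\dots,\varphi_M$, supported in $\overline\O$, annihilate these elements. Then $P_j\varphi_j=0$ in $\O$, so $\varphi_j$ is smooth there. Moreover $\sum_j\lambda_jw_j\varphi_j=0$ in a punctured neighbourhood of $x_0$, and hence near $x_0$. By Lemma \ref{products} each $w_j\varphi_j$ has zero Taylor series at $x_0$. By strong unique continuation the series of $w_j$ is nonzero, and then $\varphi_j=0$ in $\O$.

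So $\varphi_j$ is supported on $\partial\O$, and it annihilates $\rho^rC^\infty$ for large $r$. It also annihilates $P_j(\rho^2C^\infty)$. By Lemma \ref{sweep} it is zero.
\end{proof}

\begin{proposition}\label{regularize}
Suppose that the first $M$ members of a configuration of length $M+1$ form a regular Herglotz configuration. Then the configuration has arbitrarily small regular deformations in which $v_1,\dots,v_M$ remain Herglotz waves.
\end{proposition}
\begin{proof}
We omit the subscript $M+1$ from $\lambda$, $v$ and $w$. The symbols $z$, $\iota V(z)$ and $\mathscr T$ refer to the first $M$ members, and $L$ is the linearization for all $M+1$. Take $N$ and $a$ from Proposition \ref{codim} for $\lambda_1,\dots,\lambda_{M+1}$, and fix an integer $l>N+1+d/2$. Let
\[
X=\{(\dot u,\dot v)\in(H^{l+2}\cap H^2_0)\times H^l\mid(\Delta+\lambda)\dot v=0\}.
\]
By Section \ref{fredSect} the operator $\mathscr A(\dot u,\dot v)=(\Delta+\lambda n)(\dot u+\dot v)$ is Fredholm from $X$ to $H^l$. Define
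\[
\Phi_0:\mathscr T\times X\to H^l,\qquad\Phi_0(\tau,y)=\mathscr Ay+\lambda w\,q(\tau).
\]
Let $W$ be the space of tuples $(p_0,\dots,p_{M+1})$ of polynomials of degree at most $N$ such that $(\Delta+\lambda_j)p_j$ has zero $(N-2)$-jet at the origin for $j\ge1$. For $x\in\partial\O$ let $\pi_x(\tau,y)\in W$ be the $N$-jet at $x$ of $(q(\tau),\dot v_1,\dots,\dot v_M,\dot v)$.

\smallskip
Step 1: the linear problem. Take any $q^0\in\mathscr Q$, any Herglotz waves $\dot v_1,\dots,\dot v_{M+1}$ and any $h\in C^\infty$. Lemma \ref{dense} gives sequences $q_i\in\mathscr Q\cap C_c^\infty(\O)$ and $u_{j,i}\in\rho^2C^\infty$ with
\[
L\big(q^0+q_i,\ \dot v_1+u_{1,i},\dots,\dot v_{M+1}+u_{M+1,i}\big)\longrightarrow(0,\dots,0,h).
\]
Remove the first $M$ errors with the right inverse $\iota V(z)$. The corrections tend to zero in $C^\infty$ and do not change the $\dot v_j$. We obtain $(\tau_i,y_i)\in\mathscr T\times X$ such that $\Phi_0(\tau_i,y_i)\to h$, and such that $\pi_x(\tau_i,y_i)$ tends to the jet of $(q^0,\dot v_1,\dots,\dot v_{M+1})$ at each $x\in\partial\O$.

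Thus the range of $\Phi_0$ is dense in $H^l$. It contains the closed subspace $\mathscr AX$ of finite codimension. So $\Phi_0$ maps $E_0\times X$ onto $H^l$ for some finite-dimensional $E_0\subset\mathscr T$, and it has a bounded right inverse there. Now take $h=0$ and use this right inverse to move $(\tau_i,y_i)$ into $\ker\Phi_0$. The limits of the jets do not change. By Lemma \ref{runge}(b) these limits fill $W$. So the subspace $\pi_x(\ker\Phi_0)$ is dense in $W$, and therefore equal to it.

By compactness of $\partial\O$ there is a finite-dimensional $E$ with $E_0\subset E\subset\mathscr T$ such that
\[
K=\ker\Phi_0\cap(E\times X)
\]
satisfies $\pi_xK=W$ for all $x\in\partial\O$. The space $K$ is finite-dimensional.

\smallskip
Step 2: a family of deformations. Apply Proposition \ref{family} to $E$. Write the index of $z(t,\tau)$ as $n+tq(t,\tau)$, where $q(t,\tau)$ is smooth and $q(0,\tau)=q(\tau)$. For $y=(\dot u,\dot v)\in X$ put
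\[
\Phi(t,\tau,y)=\mathscr Ay+\lambda\,q(t,\tau)\big(w+t(\dot u+\dot v)\big).
\]
Then
\[
\big(\Delta+\lambda(n+tq(t,\tau))\big)\big(w+t(\dot u+\dot v)\big)=t\,\Phi(t,\tau,y).
\]
The map $\Phi$ is smooth near $0$ in $\R\times E\times X$ with values in $H^l$, and $\Phi(0,\cdot)=\Phi_0$ is onto. The implicit function theorem in Banach spaces gives a smooth map $\zeta(t,\eta)\in E\times X$, defined near $0$ in $\R\times K$, with
\[
\Phi(t,\zeta(t,\eta))=0,\qquad\zeta(0,\eta)=\eta .
\]
For $(\tau,y)=\zeta(t,\eta)$, the pair $(v+t\dot v,\,w+t(\dot u+\dot v))$ is an eigenstate of the new index at $\lambda$. By the elliptic estimates for \eqref{system}, it is smooth and tends to $(v,w)$ in $C^\infty$ as $t\to0$. So we have deformations of the whole configuration, in which $v_1,\dots,v_M$ remain Herglotz waves.

Let $\omega_t(x,\eta)\in W$ be the $N$-jet at $x$ of the deformed $(n,v_1,\dots,v_{M+1})$. It is $C^1$ in $(x,\eta)$, and
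\[
D_\eta\omega_t(x,\eta)=t\big(\pi_x|_K+O(t)\big)
\]
uniformly for $x\in\partial\O$ and $\eta$ in a small open ball $K'\subset K$. Hence, for small $t\ne0$, the map $(x,\eta)\mapsto(x,\omega_t(x,\eta))$ is a submersion from $\partial\O\times K'$ to $\partial\O\times W$.

\smallskip
Step 3: transversality. At $x\in\partial\O$, the $N$-jets of solutions of either $P_jw_j=0$ or $(\Delta+\lambda_j)v_j=0$ are freely parametrized by the jets of their Cauchy data. Indeed, the equation determines the higher normal derivatives one after another. Matching the Cauchy data therefore defines a diffeomorphism
\[
\partial\O\times W\to\partial\O\times J_N,
\]
which sends the jet of $(n,v_1,\dots,v_{M+1})$ to that of $(n,w_1,\dots,w_{M+1})$.

The zero set of $a$ in $J_N$ is a finite union of submanifolds of codimension at least $d$. By Step 2, the pairs $(x,\eta)$ for which $a$ vanishes on the deformed jet form a finite union of $C^1$ submanifolds of dimension at most $(d-1)+\dim K-d$. Their projection to $K'$ has measure zero. Every other $\eta\in K'$ gives a regular configuration, and $t$ can be taken arbitrarily small.
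\end{proof}

\begin{proposition}\label{simple}
A regular Herglotz configuration of length $M\ge1$ has arbitrarily small deformations, with the same $v_1,\dots,v_M$, for which $\lambda_M$ is simple.
\end{proposition}
\begin{proof}
Suppose that $(v',w')$ is an eigenstate at $\lambda_M$ independent of $(v_M,w_M)$. It is enough to lower the dimension of the eigenspace, since we can then repeat the argument.

We claim that some variation with all $\dot v_j=0$ has $\int_\O q\,w'^2\ne0$. Suppose not, and put $\ell(q,u)=\int_\O q\,w'^2$. For $y\in\mathscr Q\times(\rho^2C^\infty)^M$, the element $y-\iota V(z)L_zy$ is a variation of this kind. So $\ell=\varphi\circ L_z$, where $\varphi=\ell\circ\iota V(z)$ is continuous. As in Lemma \ref{dense}, the components of $\varphi$ satisfy $P_j\varphi_j=0$ in $\O$, and
\[
w'^2=\sum_j\lambda_jw_j\varphi_j\quad\text{near }x_0 .
\]
Pass to Taylor series at $x_0$. Lemma \ref{products} gives $w'^2=\lambda_Mw_M\varphi_M$. Put $h=w'/w_M$ in the fraction field. Then $P_M$ annihilates $w_M$, $hw_M$ and $h^2w_M$, so
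\[
2w_M\sum_i(\partial_ih)^2=P_M(h^2w_M)-2hP_M(hw_M)+h^2P_Mw_M=0 .
\]
A sum of squares of real power series vanishes only if each term does. Hence $h$ is a real constant. By strong unique continuation $w'=hw_M$ in $\O$, and then $v'=hv_M$. This contradiction proves the claim.

Proposition \ref{family} now gives deformations with the same $v_j$ and with indices $n_t=n+tq+O(t^2)$. Suppose that the dimension of the eigenspace at $\lambda_M$ does not drop along some sequence of nonzero $t\to0$. Then there are eigenstates $(v'_t,w'_t)$ of $n_t$ which converge to $(v',w')$. Green's formula and the equality of the Cauchy data give
\[
\lambda_M\int_\O(n_t-n)w'w'_t=\int_\O(w_t'\Delta w'-w'\Delta w'_t)=\int_\O(v_t'\Delta v'-v'\Delta v'_t)=0 .
\]
Dividing by $t$ and letting $t\to0$ yields $\int_\O q\,w'^2=0$, a contradiction.
\end{proof}

\section{The non-scattering and the generic media}\label{lastSect}

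\begin{proof}[Proof of Theorem \ref{main}]
We first verify (E). Append a nonzero eigenstate at $\lambda$ to the given configuration, and make the result regular by Proposition \ref{regularize}. Approximate $v_{M+1}$ by a Herglotz wave using Lemma \ref{runge}(a), and apply Proposition \ref{move}. Then make $\lambda$ simple by Proposition \ref{simple}. All three deformations can be arbitrarily small, and the last two then preserve regularity.

Next we choose the starting index. After a small change of $n_0$ inside $U$ we may assume that
\[
\gamma(n)=\int_\O(n^{d/2}-1)\,dx
\]
is nonzero at $n_0$, and so in a neighbourhood of $n_0$. Let $\psi\in C_c^\infty(U\cap\O)$ equal $1$ near $x_0$, and put
\[
n^0=n_0+\psi\sum_\alpha c_\alpha(x-x_0)^\alpha .
\]
Choose the $c_\alpha$ one at a time, so that each Taylor coefficient of $n^0$ is transcendental over the field generated by the earlier ones. Only countably many values are excluded at each step, so the sum can be made to converge and to be arbitrarily small in $C^\infty$. Theorem \ref{limitThm} now gives an index $n$ with property 1 and with $\gamma(n)\ne0$.

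By Lakshtanov and Vainberg \cite[Thm.~1.1]{LV}, if $n\in\mathscr N$ and $\gamma(n)\ne0$, the dimensions of the eigenspaces with $0<k\le T$ add up to at least
\[
(2\pi)^{-d}\omega_d\abs{\gamma(n)}\,T^d+o(T^d),
\]
where $\omega_d$ is the volume of the unit ball. Our eigenspaces are one-dimensional, so property 2 follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Here densities are only required to be in $L^2$. For an integer $T\ge1$ let $\mathscr K_T$ be the set of $n\in\mathscr N$ that have an eigenstate with $\lambda\in[1/T,T]$, in which $v$ is a real Herglotz wave with $\norm{g}_{L^2}\le T$ and $\norm{v}_{L^2(\O)}=1$. By Baire's theorem it suffices to show that each $\mathscr K_T$ is closed and has empty interior.

Let $n_i\in\mathscr K_T$ converge in $\mathscr N$. Along a subsequence the eigenvalues converge and the densities converge weakly, so the waves $v_i$ converge in $C^\infty$. The function $w_i-v_i$ solves the Robin problem from the proof of Lemma \ref{sweep} with a convergent right-hand side, so it converges too. Hence $\mathscr K_T$ is closed.

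Polynomials are dense in $\mathscr N$. It remains to approximate a polynomial $n\in\mathscr N$ by indices outside $\mathscr K_T$.

\smallskip
Case 1: no open piece of $\partial\O$ is real-analytic. We show that $n\notin\mathscr K_T$. Let $v$ be a non-scattering wave. If $v$ vanished on all of $\partial\O$, then $\partial_\nu v\ne0$ at some boundary point, and $\partial\O$ would be analytic there. So $v(p)\ne0$ for some $p\in\partial\O$. Now $u=w-v$ is smooth, has zero Cauchy data, and solves
\[
\Delta u+\lambda nu=-\lambda(n-1)v .
\]
The equation is analytic and its right-hand side is nonzero at $p$. Under these conditions $\partial\O$ is analytic near $p$ by Kinderlehrer and Nirenberg \cite[Thm.~1$'$]{KN}; this is the argument of \cite{CV,SS}. We have a contradiction.

\smallskip
Case 2: $\partial\O$ is analytic near some point $p$. The linear Cauchy--Kovalevskaya theorem gives a neighbourhood $O$ of $p$, with $O\cap\O$ connected, that has the following property. For every $\lambda\in(0,T]$ and every entire $v$, the equation $(\Delta+\lambda n)w_0=0$ has a solution in $O$ with the Cauchy data of $v$ on $O\cap\partial\O$. Let $B_\varepsilon\Subset O\cap\O$ be a ball of radius $\varepsilon$. Take a nonzero $b\in C_c^\infty(B_\varepsilon)$ with $0\le b\le1$, as small as we like.

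Suppose that $n+b\in\mathscr K_T$, with eigenstate $(v,w)$. By unique continuation $u_0=w-w_0$ vanishes in $(O\cap\O)\setminus B_\varepsilon$, and it satisfies $(\Delta+\lambda n)u_0=-\lambda bw$. Testing with $w_0$ gives $\int bww_0=0$. For small $\varepsilon$, Poincar\'e's inequality gives $\norm{u_0}_{L^2}\le C\varepsilon^2\norm{bw}_{L^2}$, where $C$ depends only on $n$, $T$ and $d$. Hence
\[
\int bw^2=\int bwu_0\le C\varepsilon^2\int bw^2 .
\]
If $C\varepsilon^2<1$, then $w$ vanishes on an open set, which is impossible. So $n+b\notin\mathscr K_T$.
\end{proof}

\begin{remark}
The densities in Theorem \ref{main} change with the wave number, and the index is variable. So there is no conflict with the finiteness theorems of \cite{VX,Xiao}. Our construction uses the freedom of a $C^\infty$ perturbation, and it says nothing about constant or real-analytic indices.
\end{remark}

\begin{thebibliography}{99}

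\bibitem{ADN} S.~Agmon, A.~Douglis and L.~Nirenberg. Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II. {\em Comm. Pure Appl. Math.}, 17:35--92, 1964.

\bibitem{Aron} N.~Aronszajn. A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order. {\em J. Math. Pures Appl.}, 36:235--249, 1957.

\bibitem{BP} E.~Bl{\aa}sten and L.~P\"aiv\"arinta. Completeness of generalized transmission eigenstates. {\em Inverse Problems}, 29:104002, 2013.

\bibitem{BPS} E.~Bl{\aa}sten, L.~P\"aiv\"arinta and J.~Sylvester. Corners always scatter. {\em Comm. Math. Phys.}, 331:725--753, 2014.

\bibitem{BCN} A.-S.~Bonnet-Ben Dhia, L.~Chesnel and S.~A.~Nazarov. Non-scattering wavenumbers and far field invisibility for a finite set of incident/scattering directions. arXiv:1410.8382.

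\bibitem{CGH} F.~Cakoni, D.~Gintides and H.~Haddar. The existence of an infinite discrete set of transmission eigenvalues. {\em SIAM J. Math. Anal.}, 42:237--255, 2010.

\bibitem{CV} F.~Cakoni and M.~S.~Vogelius. Singularities almost always scatter: regularity results for non-scattering inhomogeneities. arXiv:2104.05058.

\bibitem{CVsurvey} F.~Cakoni and M.~S.~Vogelius. Transmission eigenvalues and non-scattering. arXiv:2602.06250.

\bibitem{CHLX} L.~Chesnel, H.~Haddar, H.~Li and J.~Xiao. Examples of non-scattering inhomogeneities. arXiv:2406.17527.

\bibitem{CM} D.~Colton and P.~Monk. The inverse scattering problem for time-harmonic acoustic waves in an inhomogeneous medium. {\em Quart. J. Mech. Appl. Math.}, 41:97--125, 1988.

\bibitem{Gromov} M.~Gromov. {\em Partial differential relations}. Springer-Verlag, Berlin, 1986.

\bibitem{Ham} R.~S.~Hamilton. The inverse function theorem of Nash and Moser. {\em Bull. Amer. Math. Soc. (N.S.)}, 7:65--222, 1982.

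\bibitem{Hov} N.~Hovsepyan. Higher-order necessary conditions for nonscattering. arXiv:2610.21338.

\bibitem{Johnson} J.~Johnson. K\"ahler differentials and differential algebra. {\em Ann. of Math.}, 89:92--98, 1969.

\bibitem{KN} D.~Kinderlehrer and L.~Nirenberg. Regularity in free boundary problems. {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 4:373--391, 1977.

\bibitem{Kirsch} A.~Kirsch. The denseness of the far field patterns for the transmission problem. {\em IMA J. Appl. Math.}, 37:213--225, 1986.

\bibitem{KLSS} P.-Z.~Kow, S.~Larson, M.~Salo and H.~Shahgholian. Quadrature domains for the Helmholtz equation with applications to non-scattering phenomena. arXiv:2204.13934.

\bibitem{LV} E.~Lakshtanov and B.~Vainberg. Weyl type bound on positive interior transmission eigenvalues. {\em Comm. Partial Differential Equations}, 39:1729--1740, 2014. arXiv:1307.4503.

\bibitem{PS} L.~P\"aiv\"arinta and J.~Sylvester. Transmission eigenvalues. {\em SIAM J. Math. Anal.}, 40:738--753, 2008.

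\bibitem{Rob} L.~Robbiano. Spectral analysis of the interior transmission eigenvalue problem. {\em Inverse Problems}, 29:104001, 2013.

\bibitem{SS} M.~Salo and H.~Shahgholian. Free boundary methods and non-scattering phenomena. arXiv:2106.15154.

\bibitem{Syl} J.~Sylvester. Discreteness of transmission eigenvalues via upper triangular compact operators. {\em SIAM J. Math. Anal.}, 44:341--354, 2012.

\bibitem{VX} M.~S.~Vogelius and J.~Xiao. Finiteness results concerning nonscattering wave numbers for incident plane and Herglotz waves. {\em SIAM J. Math. Anal.}, 53:5436--5464, 2021.

\bibitem{Xiao} J.~Xiao. Finiteness of nonscattering wavenumbers for Herglotz incident waves. arXiv:2602.19302.

\end{thebibliography}

\end{document}
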